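\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Rationality via Brauer induction]{Rationality of representation zeta functions via Brauer induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E18; Secondary 20C15, 22E35}

\begin{abstract}
We give a short proof, valid for every prime $p$, of the theorem of Jaikin-Zapirain and Stasinski--Zordan that the representation zeta function of a FAb compact $p$-adic analytic group is virtually rational in $p^{-s}$, and rational if the group is pro-$p$. We show that every irreducible character is a signed sum of boundedly many monomial characters of bounded norm. The irreducible characters can therefore be counted directly, as the classes of a definable equivalence relation. No projective representations, group cohomology or coadjoint orbits are needed. One further paragraph gives the corresponding theorem for twist zeta functions.
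\end{abstract}

\maketitle

\section{Introduction}

For a profinite group $G$, let $\Irr(G)$ be the set of its continuous irreducible complex characters and let $r_n(G)$ be the number of those of degree $n$. The group is \emph{FAb} if all its open subgroups have finite abelianisation. When $G$ is finitely generated and FAb, every $r_n(G)$ is finite \cite[Proposition~2]{BLMM}, and one can form the Dirichlet series
\[
Z_G(s)=\sum_{n=1}^{\infty}r_n(G)n^{-s}.
\]
Its sum, where it converges, is the \emph{representation zeta function} $\zeta_G(s)$. A Dirichlet series, or its sum, is \emph{virtually rational in $p^{-s}$} if it equals a finite sum $\sum_i n_i^{-s}f_i(p^{-s})$ with $n_i\in\N$ and $f_i(t)\in\Q(t)$.

Jaikin-Zapirain \cite{Jaikin} established virtual rationality for FAb compact $p$-adic analytic groups with $p$ odd, and rationality for FAb uniform pro-$2$ groups. His proof combines the Kirillov orbit method with the work of Denef and van den Dries \cite{DvdD} on definable integrals. Stasinski and Zordan \cite{SZ} settled all primes by a different argument, based on projective representations and on a theorem of Cluckers about definable equivalence relations. In \cite{SZtwist} they introduced an additional cohomological invariant to count characters up to twisting. The purpose of this paper is to give a simpler proof of these results.

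\subsection{Main results}
Throughout, $p$ is any prime and $G$ is a compact $p$-adic analytic group. We fix an open normal uniform pro-$p$ subgroup $N$ of $G$ (see \cite[Corollary~8.34]{DdSMS}). We put $d=\dim N$ and $m=|G:N|$, and write $m'$ for the largest divisor of $m$ prime to $p$.

\begin{thm}\label{thm:main}
If $G$ is FAb, then $Z_G(s)$ converges on a right half-plane and
\[
\zeta_G(s)=\sum_{u\mid m'}u^{-s}f_u(p^{-s}),
\]
where each $f_u(t)$ is a polynomial over $\Q$ divided by a product of factors $1-p^it^j$ with $i\in\Z$ and $j\geq1$. In particular, $\zeta_G(s)$ is virtually rational in $p^{-s}$, and it is rational in $p^{-s}$ when $G$ is pro-$p$.
\end{thm}

This gives \cite[Theorem~1.1]{SZ}, together with the description of the denominators from which \cite[Corollary~1.2]{SZ} is deduced.

Two irreducible characters of $G$ are \emph{twist equivalent} if one is the product of the other with a linear (that is, degree one) character of $G$. Let $\widetilde r_n(G)$ be the number of twist classes of degree $n$. The same proof recovers the main theorem of \cite{SZtwist}.

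\begin{thm}\label{thm:twist}
If $\widetilde r_n(G)$ is finite for all $n$, then the conclusions of Theorem~\ref{thm:main} hold for the series $\sum_n\widetilde r_n(G)n^{-s}$.
\end{thm}

\subsection{Outline of the proof and comparison with earlier work}
Call a character \emph{monomial} if it is induced from a linear character of an open subgroup; it need not be irreducible. Our starting point, like that of \cite{SZ}, is the method used by Hrushovski, Martin and Rideau \cite[Section~8]{HMR} for nilpotent groups. One parametrises monomial characters definably, compares them by Mackey's formula, and counts equivalence classes. The obstacle is that the irreducible characters of $G$ need not be monomial.

The proofs in \cite{Jaikin} and \cite{SZ} count characters of $N$ instead. To return to $G$, they must sort these characters by their stabilisers and by classes in Schur multipliers. Most of \cite{SZ} is devoted to this reduction and to showing that the sorting is definable.

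We stay with $G$ and allow \emph{integer combinations} of monomial characters. Such a combination $\rho$ is an irreducible character exactly when $\ip\rho\rho=1$ and $\rho(1)>0$, and two irreducible characters coincide exactly when their inner product is $1$. By Mackey's formula, these inner products are computed by counting double cosets. A first order formula can count up to any fixed bound. It is therefore enough to have a version of Brauer's induction theorem in which the number of terms, their norms and their relative degrees are bounded independently of $\rho$. This is Proposition~\ref{prop:brauer}. Together with Lemma~\ref{lem:primitive}, it takes the place of Sections~3--5, 6.2 and 6.3 of \cite{SZ}.

As far as we know, this proposition and its use for definability are new. Its ingredients are classical. Lemma~\ref{lem:primitive} belongs to the structure theory of primitive linear groups (cf.\ \cite{Rigby,Suprunenko}). Applying Brauer's theorem modulo a subgroup that acts by scalars is a standard device. So is reduction to primitive characters, which has recently been used for representation growth in \cite{Jezernik}.

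Section~\ref{sec:model} recalls the two results we need from model theory, due to Cluckers and du~Sautoy; both are also used in \cite{SZ}. Sections~\ref{sec:prelim} and~\ref{sec:reduction} contain the character theory. In Section~\ref{sec:rationality} we parametrise monomial characters, by a variant of the coding in \cite{HMR,SZ} that uses du~Sautoy's good bases \cite{duSautoy}, and we prove both theorems. No result of \cite{Jaikin,SZ,SZtwist} is assumed.

\section{Background from model theory}\label{sec:model}

\subsection{The analytic language and rationality}
We work in the structure with sorts $\Q_p$, $\Z$ and $\F_p$, equipped with the ring operations on $\Q_p$ and $\F_p$, addition and order on $\Z$, the valuation $\ord$, the angular component map, and all restricted analytic functions. The last are the functions given on $\Z_p^k$ by a power series over $\Z_p$ whose coefficients tend to $0$, and equal to $0$ outside $\Z_p^k$.

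\emph{Definable} means definable by a first order formula in this structure. Constant power series are allowed, so formulas may mention fixed elements of $\Q_p$. We identify finite sets with subsets of $\Q_p$ and write $\N_0=\N\cup\{0\}$.

\begin{thm}[{Cluckers \cite[Theorem~A.2]{HMR}}]\label{thm:cluckers}
For $n\in\N_0$, let $\sim_n$ be an equivalence relation on a set $X_n\subseteq\Q_p^k$, having a finite number $a_n$ of classes. Suppose that
\[
\{(z,z',n)\mid z,z'\in X_n,\ z\sim_n z'\}
\]
is definable. Then $\sum_{n\geq0}a_nt^n$ is a polynomial over $\Q$ divided by a product of factors $1-p^it^j$ with $i\in\Z$ and $j\geq1$.
\end{thm}

Some $X_n$ may be empty, since adjoining one extra class for every $n$ only adds $1/(1-t)$ to the series.

\subsection{Uniform groups and definability}
For $n\in\N_0$, put $N_n=\{h^{p^n}\mid h\in N\}$. We use the following standard facts; see \cite[Theorems~3.6, 3.8 and Section~4.1]{DdSMS} for the first two.
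\begin{itemize}
\item[(U1)] Every closed subgroup of $N$ is topologically generated by $d$ elements.
\item[(U2)] The $N_n$ are open normal subgroups and form a base of neighbourhoods of $1$. The group $N_n/N_{n+1}\cong\F_p^d$ is central in $N/N_{n+1}$, and $h\mapsto h^p$ induces an isomorphism $N_n/N_{n+1}\to N_{n+1}/N_{n+2}$.
\item[(U3)] Given topological generators $v_1,\dots,v_d$ of $N$, the map $(t_i)\mapsto v_1^{t_1}\cdots v_d^{t_d}$ identifies $\Z_p^d$ with $N$. In these coordinates, multiplication, inversion, the power map $N\times\Z_p\to N$, and conjugation by any fixed element of $G$ are definable \cite[Theorem~1.18, Lemma~1.19]{duSautoy}.
\end{itemize}

A transversal $y_1,\dots,y_m$ identifies $G$ with $\{1,\dots,m\}\times N$. Since $(y_ih)(y_jh')=(y_iy_j)(y_j^{-1}hy_j)h'$, the group law of $G$ is then definable. So is the relation $h\in N_n$ in the variables $(h,n)$, as it says that $h=g^t$ for some $g\in N$ and some $t\in\Z_p$ with $\ord t=n$.

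\section{Preliminaries on characters}\label{sec:prelim}

All characters are continuous, so they factor through finite quotients, where inner products and induction can be computed. We call $\ip\mu\mu$ the \emph{norm} of $\mu$. An irreducible character is \emph{primitive} if it is not induced from a proper subgroup. We need four textbook results on finite groups; see \cite[(6.13), (6.14), (8.4)]{Isaacs} and \cite[Sections~7.2--7.4]{Serre}.
\begin{itemize}
\item[(C1)] In a faithful primitive irreducible representation, every abelian normal subgroup acts by scalars.
\item[(C2)] The irreducible characters of a nilpotent group are monomial.
\item[(C3)] (Brauer) The trivial character is an integer combination of characters induced from linear characters of nilpotent subgroups.
\item[(C4)] (Mackey) If $\chi,\chi'$ are linear characters of subgroups $H,H'$, then the inner product of the characters they induce is the number of double cosets $HgH'$ such that
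\begin{equation}\label{eq:mackey}
\chi(h)=\chi'(g^{-1}hg)\quad\text{for all }h\in H\cap gH'g^{-1}.
\end{equation}
\end{itemize}

\begin{lem}\label{lem:primitive}
Let $\psi$ be a faithful primitive irreducible character of a finite group $F$, and let $P$ be a normal $p$-subgroup of $F$ generated by $d$ elements. Then the centre $Z$ of $P$ acts by scalars, $|P:Z|\leq p^d$, and $\psi$ vanishes on $P\setminus Z$.
\end{lem}

\begin{proof}
View $F$ as a group of matrices with trace $\psi$. Let $A/Z$ be the group of central elements of $P/Z$ of order dividing $p$, and let $C$ be the centraliser of $A$ in $P$. The centre $C\cap A$ of $A$ is an abelian normal subgroup of $F$ containing $Z$. By (C1) it consists of scalars, so it equals $Z$. Every non-trivial normal subgroup of the $p$-group $P/Z$ meets $A/Z$ non-trivially. Hence $C=Z$.

Since $[P,A]\leq Z$ consists of scalars, commutators define a homomorphism
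\[
P\longrightarrow\Hom(A/Z,\C^\times),\qquad g\longmapsto(aZ\mapsto[g,a]),
\]
whose kernel is $C=Z$. Thus $|P:Z|\leq|A:Z|$, that is, $P=A$. So $P/Z$ is elementary abelian, and its order is at most $p^d$.

Finally, if $g\in P\setminus Z$, then some $a\in A$ conjugates $g$ to $\omega g$ for a scalar $\omega\neq1$. Taking traces gives $\psi(g)=0$.
\end{proof}

\section{Reduction to monomial characters}\label{sec:reduction}

When $G$ is pro-$p$, the following proposition holds with $B=1$ and $R=\{1\}$, by (C2). Its content is that a bounded substitute for (C2) exists in general.

\begin{prop}\label{prop:brauer}
There exist $B\in\N$ and a finite set $R$ of positive rational numbers, depending only on $p$, $d$ and $m$, such that every $\rho\in\Irr(G)$ can be written as
\[
\rho=\sum_{i=1}^{B}\varepsilon_i\mu_i,\qquad \varepsilon_i\in\{0,1,-1\},
\]
where the $\mu_i$ are monomial characters with $\ip{\mu_i}{\mu_i}\leq B$ and $\mu_i(1)/\rho(1)\in R$.
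\end{prop}

\begin{proof}
Put $b=mp^d$. There are finitely many groups of order at most $b$. By (C3), there is therefore an $\ell\in\N$ such that the trivial character of each of them is a sum of at most $\ell$ terms $\pm\Ind\xi$, with $\xi$ a linear character of a nilpotent subgroup. We take
\[
B=\max\{\ell b,b^2\},\qquad R=\{i/j\mid 1\leq i,j\leq b\}.
\]

Let $\rho\in\Irr(G)$. After factoring out $N\cap\Ker\rho$, we may assume that $G$ is finite. By (U1), all subgroups of $N$ are still generated by $d$ elements. Write $\rho=\Ind_H^G\psi$ with $H$ minimal, so that $\psi$ is irreducible and primitive. Apply Lemma~\ref{lem:primitive} to the image $P$ of $H\cap N$ in $H/\Ker\psi$, and let $Z$ be the preimage in $H\cap N$ of the centre of $P$. Then $Z$ is normal in $H$, and
\[
|H:Z|\leq b,\qquad \psi|_Z=\psi(1)\lambda,\qquad \psi=0\ \text{ on }(H\cap N)\setminus Z,
\]
for some $H$-invariant linear character $\lambda$ of $Z$. As $\psi$ is a constituent of $\Ind_Z^H\lambda$, we also have $\psi(1)\leq b$.

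We first check that the required bounds hold for every monomial character of the form
\begin{equation}\label{eq:mu}
\mu=\Ind_L^G\chi,\qquad Z\leq L\leq H,\quad \chi|_Z=\lambda.
\end{equation}
Clearly $\mu(1)/\rho(1)=|H:L|/\psi(1)\in R$. Let $\delta$ be the characteristic function of $N$, which is a class function on $G$, and put $c=|H:Z|/\psi(1)\leq b$. The character $\Ind_Z^H\lambda$ equals $|H:Z|\lambda$ on $Z$ and vanishes elsewhere, so it equals $c\,\psi\cdot\delta|_H$. Inducing to $G$, we obtain
\[
\Ind_Z^G\lambda=c\,\rho\,\delta.
\]
By Frobenius reciprocity, $\chi$ occurs in $\Ind_Z^L\lambda$, so $\mu$ is a summand of $\Ind_Z^G\lambda$. Therefore
\[
\ip\mu\mu\leq c^2\ip{\rho\delta}{\rho\delta}\leq c^2\ip\rho\rho\leq b^2.
\]

It remains to express $\rho$ in terms of the characters \eqref{eq:mu}. Take a formula with at most $\ell$ terms for the trivial character of $H/Z$, inflate it to $H$, multiply it by $\psi$, and induce to $G$. This writes $\rho$ as a sum of at most $\ell$ terms
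\[
\pm\Ind_E^G(\xi\cdot\psi|_E),
\]
where $Z\leq E\leq H$, the group $E/Z$ is nilpotent, and $\xi$ is a linear character of $E/Z$. Each $\xi\cdot\psi|_E$ is a sum of at most $\psi(1)\leq b$ irreducible characters $\eta$, and in each of them $Z$ acts by the scalars $\lambda$.

The group $E/\Ker\lambda$ is a central extension of $E/Z$, hence nilpotent. By (C2), $\eta=\Ind_L^E\chi$ with $\chi$ linear. Here $L$ is the stabiliser in $E$ of a line, on which it acts by $\chi$. Since $Z$ acts by scalars, $Z\leq L$ and $\chi|_Z=\lambda$. Thus $\rho$ is a signed sum of at most $\ell b$ characters of the form \eqref{eq:mu}. Repeating one of them with coefficient $0$ brings the number of terms to $B$.
\end{proof}

\section{Rationality of the zeta series}\label{sec:rationality}

\subsection{Bases for open subgroups}
For an open subgroup $L$ of $N$, define
\[
V_n(L)=(L\cap N_n)N_{n+1}/N_{n+1},\qquad e_i(L)=\min\{n\in\N_0\mid\dim V_n(L)\geq i\},
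\]
where $1\leq i\leq d$. The minimum exists because $L$ contains some $N_n$. The next lemma is due to du~Sautoy \cite[Section~2]{duSautoy}; we include the short proof.

\begin{lem}\label{lem:basis}
We have $|N:L|=p^{e_1(L)+\dots+e_d(L)}$, and there are $h_1,\dots,h_d\in L$ such that $L=\{h_1^{t_1}\cdots h_d^{t_d}\mid t_i\in\Z_p\}$.
\end{lem}

\begin{proof}
Write $V_n=V_n(L)$ and $e_i=e_i(L)$. By (U2), the $p$-th power map embeds $V_n$ in $V_{n+1}$. Hence $d-\dim V_n$ is the number of $i$ with $e_i>n$, and
\[
|N:L|=\prod_{n\geq0}|LN_n:LN_{n+1}|=\prod_{n\geq0}p^{d-\dim V_n}=p^{e_1+\dots+e_d}.
\]
By extending bases along these embeddings, choose $h_i\in L\cap N_{e_i}$ such that, for every $n$, the elements $h_i^{p^{n-e_i}}$ with $e_i\leq n$ represent a basis of $V_n$.

Let $S\subseteq L$ be the set of products $h_1^{t_1}\cdots h_d^{t_d}$ and let $h\in L$. Suppose that $h\in gN_n$ with $g\in S$. Modulo $N_{n+1}$, the element $g^{-1}h\in L\cap N_n$ is a product of powers of the above basis elements. These are central modulo $N_{n+1}$, so they can be absorbed into the exponents of $g$, giving $h\in SN_{n+1}$. By induction, $h\in SN_n$ for all $n$. As $S$ is compact, $h\in S$.
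\end{proof}

\subsection{Definability of monomial characters}
Let $W\leq\C^\times$ be the group of roots of unity whose order divides $m'p^k$ for some $k$. Every linear character of an open subgroup of $G$ has values in $W$. Let $T=(\Z/m'\Z)\oplus\Q_p$, and fix a surjective homomorphism $\iota:T\to W$ with kernel $\Z_p$. In formulas, elements of $W$ will be represented by elements of $T$. Equality and multiplication in $W$ then become definable.

To a tuple $x=((g_j),(h_i),(\alpha_j),(\beta_i))\in G^m\times N^d\times T^m\times\Q_p^d$ we attach the following subset of $G\times W$:
\[
\Gamma_x=\Big\{\Big(g_jh_1^{t_1}\cdots h_d^{t_d},\ \iota\Big(\alpha_j+\sum_{i=1}^d t_i\beta_i\Big)\Big)\Bigm|1\leq j\leq m,\ t_i\in\Z_p\Big\}.
\]
By (U3), membership in $\Gamma_x$ is definable, with $x$ as a variable. Let $\cD$ be the set of $x$ such that $\Gamma_x$ is a subgroup, meets $1\times W$ trivially, and contains $N_n\times1$ for some $n$. These conditions are first order, so $\cD$ is definable. They say that $\Gamma_x$ is the graph of a linear character $\chi_x$ of an open subgroup $H_x$ of $G$. For $x\in\cD$, put
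\[
\mu_x=\Ind_{H_x}^G\chi_x.
\]

\begin{lem}\label{lem:definable}
The following hold.
\begin{enumerate}
\item\label{it:all} Every pair $(H,\chi)$, with $H$ open in $G$ and $\chi$ a linear character of $H$, equals $(H_x,\chi_x)$ for some $x\in\cD$.
\item\label{it:ip} For each fixed $k\in\N_0$, the set $\{(x,x')\in\cD^2\mid\ip{\mu_x}{\mu_{x'}}=k\}$ is definable.
\item\label{it:deg} For each fixed rational $q>0$, the set $\{(x,n)\in\cD\times\N_0\mid\mu_x(1)=qp^n\}$ is definable.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{it:all}) Choose the $h_i$ by applying Lemma~\ref{lem:basis} to $H\cap N$. Let $g_1,\dots,g_m\in H$ represent all the cosets of $H\cap N$ in $H$, with repetitions allowed. Choose $\alpha_j\in T$ and $\beta_i\in\Q_p$ with $\iota(\alpha_j)=\chi(g_j)$ and $\iota(\beta_i)=\chi(h_i)$; the latter is possible because $\chi(h_i)$ has $p$-power order. The identity $\chi(h_i^t)=\iota(t\beta_i)$ holds for $t\in\Z$, and hence for $t\in\Z_p$, as both sides are locally constant. So $\Gamma_x$ is the graph of $\chi$.

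(\ref{it:ip}) By (C4), $\ip{\mu_x}{\mu_{x'}}\geq k$ if and only if there exist $k$ elements $g\in G$, in distinct $(H_x,H_{x'})$-double cosets, that satisfy \eqref{eq:mackey} for $\chi_x$ and $\chi_{x'}$. For fixed $k$ this is a first order statement. Combine it with the negation of the statement for $k+1$.

(\ref{it:deg}) We have $\dim V_n(H_x\cap N)\geq i$ if and only if $H_x\cap N_n$ contains $p^i$ elements that are distinct modulo $N_{n+1}$. Hence $e(x)=\sum_{i=1}^de_i(H_x\cap N)$ is a definable function $\cD\to\N_0$. By Lemma~\ref{lem:basis},
\[
\mu_x(1)=|G:H_xN|\,p^{e(x)}.
\]
For each divisor $c$ of $m$, the condition $|G:H_xN|=c$ is definable, as it says that $H_x$ meets exactly $m/c$ cosets of $N$. For fixed $c$ and $q$, the equation $cp^{e(x)}=qp^n$ either never holds or says that $e(x)-n$ is a fixed integer.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $B$ and $R$ be as in Proposition~\ref{prop:brauer}. Let $Y$ be the set of tuples $z=((x_i),(\varepsilon_i))\in\cD^B\times\{0,1,-1\}^B$ such that $\ip{\mu_{x_i}}{\mu_{x_i}}\leq B$ for all $i$, and put
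\[
\rho_z=\sum_{i=1}^B\varepsilon_i\mu_{x_i}.
\]
The set $Y$ is definable by Lemma~\ref{lem:definable}\,(\ref{it:ip}). For $z,z'\in Y$, each $\ip{\mu_{x_i}}{\mu_{x'_j}}$ lies in $\{0,\dots,B\}$, by the Cauchy--Schwarz inequality. The condition
\begin{equation}\label{eq:one}
\ip{\rho_z}{\rho_{z'}}=\sum_{i,j}\varepsilon_i\varepsilon'_j\ip{\mu_{x_i}}{\mu_{x'_j}}=1
\end{equation}
is therefore a finite disjunction over the possible coefficients and inner products. By Lemma~\ref{lem:definable}\,(\ref{it:ip}) again, it is definable on $Y\times Y$.

Fix a divisor $u$ of $m'$. For $n\in\N_0$, let $X_n$ be the set of $z\in Y$ such that
\begin{itemize}
\item[(a)] $\ip{\rho_z}{\rho_z}=1$, and
\item[(b)] there are $q_1,\dots,q_B\in R$ with $\sum_i\varepsilon_iq_i=1$ and $\mu_{x_i}(1)=q_iup^n$ for all $i$.
\end{itemize}
Condition (a) is the case $z=z'$ of \eqref{eq:one}. Condition (b) is definable in $(z,n)$ by Lemma~\ref{lem:definable}\,(\ref{it:deg}), because $R$ is finite.

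If $z\in X_n$, then $\rho_z$ is an integer combination of characters, of norm $1$ and degree $up^n>0$, so it is an irreducible character. Conversely, Proposition~\ref{prop:brauer} and Lemma~\ref{lem:definable}\,(\ref{it:all}) show that every irreducible character of degree $up^n$ equals $\rho_z$ for some $z\in X_n$. On $X_n$, condition \eqref{eq:one} says that $\rho_z=\rho_{z'}$. It thus defines an equivalence relation $\sim_n$ with exactly $r_{up^n}(G)$ classes.

So far we have not used that $G$ is FAb. This hypothesis makes the numbers $r_{up^n}(G)$ finite, and Theorem~\ref{thm:cluckers} shows that
\[
f_u(t)=\sum_{n\geq0}r_{up^n}(G)\,t^n
\]
is a rational function of the stated form. In particular, it has a positive radius of convergence. The degree of any $\rho\in\Irr(G)$ divides $|G/\Ker\rho|$, so its part prime to $p$ divides $m'$. Hence $Z_G(s)=\sum_{u\mid m'}u^{-s}f_u(p^{-s})$, and this series converges on a right half-plane. If $G$ is pro-$p$, then $m'=1$.\qed

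\subsection{Proof of Theorem~\ref{thm:twist}}
Keep the sets $X_n$, and let $z,z'\in X_n$ with $z=((x_i),(\varepsilon_i))$. Multiplication by a linear character $\nu$ of $G$ preserves degrees and inner products, and $\nu\Ind_H^G\chi=\Ind_H^G(\nu|_H\,\chi)$. By Lemma~\ref{lem:definable}\,(\ref{it:all}), the characters $\rho_z$ and $\rho_{z'}$ are therefore twist equivalent if and only if there exist $w\in\cD$ and $z''=((x''_i),(\varepsilon_i))\in X_n$ such that $H_w=G$, $z''\sim_nz'$, and
\[
H_{x''_i}=H_{x_i},\qquad\chi_{x''_i}=\chi_w|_{H_{x_i}}\,\chi_{x_i}\qquad\text{for all }i.
\]
This condition is definable in $(z,z',n)$, and it gives an equivalence relation on $X_n$ with $\widetilde r_{up^n}(G)$ classes. Apply Theorem~\ref{thm:cluckers} and sum over $u\mid m'$ as before.\qed

\end{document}
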